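\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypotheses}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\cc{\mathfrak c}
\def\p{\mathfrak p}
\def\bT{\mathbf T}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\res}{res}

\title[A gap theorem for central values]{Whittaker periods of small height and a gap theorem for central values of tensor product $L$-functions}
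\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any number field, and let $\Pi$ and $\Pi'$ be cohomological cuspidal representations of $GL(n)/F$ and $GL(n')/F$ with fixed archimedean components. We show that the central value $L(\frac12,\Pi\times\Pi')$ is either zero or at least $\exp(-CR^{2(n+n')^2})$ in absolute value, where $R$ is twice the norm of the product of the conductors. This holds for all $n$ and $n'$ if $\frac32$ is critical. It also holds for $n'=n-1$ and interlacing weights, provided no ramified Euler factor has a pole at the center. In the second case we choose Whittaker periods for which the algebraic part of the central value has logarithmic height polynomial in $R$. No self-duality is assumed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem on special values of automorphic $L$-functions usually says that the quotient of an $L$-value by a period is algebraic. The period is only defined up to an algebraic factor, so a theorem of this kind does not restrict the size of the $L$-value. At the center of symmetry this leaves a basic question unanswered: how small can a non-zero value be? We know of no way to extract an answer from the generalized Riemann hypothesis. Without an answer, no numerical approximation, however precise, proves that a central value with root number $+1$ is zero.

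For tensor products the qualitative theory is well developed. Critical values for $GL_n\times GL_{n-1}$ were expressed in terms of \emph{Whittaker periods} in \cite{KMS,Mah,Rag,GH,LLS}, the necessary archimedean non-vanishing being due to Sun \cite{Sun}. Grobner and Harris \cite{GH} related these periods to Shimura varieties, and their program is continued in \cite{GHL}. In arbitrary ranks, Harder and Raghuram \cite{HR} treat ratios of successive critical values by means of Eisenstein cohomology, and Chen \cite{Chen} treats cross ratios. Clozel and Kret \cite{CK} use Eisenstein cohomology to study central vanishing under Galois conjugation. Integral normalizations of Whittaker periods appear in \cite{BR}. The estimates for the size of such periods that we know of concern $GL_2$. For elliptic curves over $\Q$ of conductor $N$, Murty and Pasten \cite{MP} bound the height by $O(N\log N)$, and Bergeron, \c Seng\"un and Venkatesh \cite{BSV} study the corresponding problem on hyperbolic $3$-manifolds.

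The purpose of this paper is to give a quantitative theory in every rank and over every number field $F$. We call a unitary cuspidal representation $\Pi$ of $GL_n(\A_F)$ \emph{cohomological} if a twist $\Pi\|\cdot\|^a$, $a\in\R$, is regular algebraic. By Clozel's purity lemma \cite[4.9]{Clo}, $\Pi_\infty$ is then tempered. For each embedding $\iota:F\to\C$, its parameter restricts on $\C^\times$ to $\bigoplus_i(z/\bar z)^{a_{\iota,i}}$, with \emph{exponents}
$$a_{\iota,1}>\dots>a_{\iota,n}$$
in $\frac12\Z$. Let $\Pi'$ be a second such representation, of $GL_{n'}(\A_F)$, with exponents $b_{\iota,j}$. Let $\cc,\cc'$ be the two conductors, and let $\Q(\Pi),\Q(\Pi')$ be the rationality fields of the regular algebraic twists. We put
$$R=2N(\cc\cc'),\qquad d=[\Q(\Pi)\Q(\Pi'):\Q].$$
We write $L(s,\Pi\times\Pi')$ for the product of the local factors over all finite places.

\begin{hyp}\label{hyp}
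The center is critical, that is, $a_{\iota,i}+b_{\iota,j}\in\frac12+\Z$ for all $\iota,i,j$. In addition, one of the following holds.
\begin{enumerate}
\item[(A)] The point $\frac32$ is critical too, that is, $|a_{\iota,i}+b_{\iota,j}|\geq\frac32$ for all $\iota,i,j$.
\item[(B)] We have $n'=n-1$ and, for all $\iota$,
$$a_{\iota,1}>-b_{\iota,n-1}>a_{\iota,2}>\dots>-b_{\iota,1}>a_{\iota,n}.$$
\end{enumerate}
\end{hyp}

Case (B) is the relative position considered in \cite{GH}. Our first result is a quantitative form, at the center and for cuspidal $\Pi'$, of the first theorem of that paper. Let $\alpha_{v,i}$ and $\beta_{v,j}$ be the inverse roots of the standard local factors of $\Pi_v$ and $\Pi'_v$, and put
$$L^\natural(s,\Pi\times\Pi')=\prod_{v\nmid\infty}\prod_{i,j}(1-\alpha_{v,i}\beta_{v,j}q_v^{-s})^{-1}.$$
This differs from $L(s,\Pi\times\Pi')$ only at places dividing $\cc'$.

\begin{thm}\label{thm:periods}
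Assume \textup{(B)}. There are constants $C>0$ and $c_\infty\in\C^\times$, depending only on $F$, $\Pi_\infty$ and $\Pi'_\infty$, with the following property. The Whittaker periods $p(\Pi)$ and $p(\Pi')$ can be chosen, within their classes modulo $\overline\Q^\times$, in such a way that:
\begin{enumerate}
\item $|p(\Pi)|$ and $|p(\Pi')|$ are at least $\exp(-CR^{n^2}\log R)$.
\item The number
$$c_\infty\,\frac{L^\natural(\frac12,\Pi\times\Pi')}{p(\Pi)p(\Pi')}$$
is algebraic, of degree at most $CdR$ and of absolute logarithmic height at most $CR^{n^2}\log R$.
\end{enumerate}
\end{thm}

Here is the main theorem.

\begin{thm}\label{thm:gap}
Assume Hypotheses \ref{hyp}. In case \textup{(B)}, assume also that $L(s,\Pi_v\times\Pi'_v)$ has no pole at $\frac12$ for $v\mid\cc'$. There is a constant $C$, depending only on $F$, $\Pi_\infty$ and $\Pi'_\infty$, such that either $L(\frac12,\Pi\times\Pi')=0$ or
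$$|L(\tfrac12,\Pi\times\Pi')|\ \geq\ \exp\bigl(-C\,d\,R^{(n+n')^2}\log R\bigr).$$
After enlarging $C$, the right-hand side may be replaced by $\exp(-CR^{2(n+n')^2})$.
\end{thm}

The extra condition in case (B) holds whenever the ramified components are tempered. In case (A) there is no condition at the finite places and none on the ranks. Two consequences follow.

\begin{cor}\label{cor:test}
Keep the assumptions of Thm.\ \ref{thm:gap}. There is $C'$, depending only on $F$, $\Pi_\infty$ and $\Pi'_\infty$, such that:
\begin{enumerate}
\item If the central value is non-zero, then $L(s,\Pi\times\Pi')\neq0$ for $|s-\frac12|\leq\exp(-R^{C'})$.
\item Whether the central value is zero is decided by the first $R^{C'}$ terms of the approximate functional equation, evaluated to within $\exp(-R^{C'})$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:sym}
Let $m\geq1$.
\begin{enumerate}
\item Let $m$ be odd, and let $f$ be a non-CM newform of even weight $k\geq4$ and level $N$. Then $L(\frac12,{\rm Sym}^mf)$ is zero or has absolute value at least $\exp(-(2N)^{C(k,m)})$.
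\item Let $E_1,E_2$ be non-CM elliptic curves over $\Q$ with conductors $N_1,N_2$. Then $L(\frac12,{\rm Sym}^mE_1\times{\rm Sym}^{m-1}E_2)$ is zero or has absolute value at least $\exp(-(N_1N_2)^{C(m)})$.
\end{enumerate}
\end{cor}

The proofs end with Liouville's inequality. The work consists in finding an algebraic integer of controlled height whose absolute value is bounded by a controlled multiple of the central value. The cohomology of a congruence cover is spanned by small integral classes. This is the linear algebra familiar from bounds on torsion \cite{Sou}, and we combine it with a construction of closed forms of controlled growth in the cusps. An argument of Brumley \cite{Bru} then gives a small Hecke operator which isolates a given cuspidal representation. In case (B) it remains to evaluate a modular symbol.

In case (A) we have no modular symbol to evaluate. As in \cite{HR}, we pass to a maximal parabolic subgroup of $GL_{n+n'}$. The key estimate is Prop.\ \ref{prop:stokes}. It says that, for \emph{every} cohomology class, one component of the constant term is bounded in terms of the central value. It comes from Stokes' theorem, applied to the product of the class with a truncated Eisenstein series. No periods need to be identified, which is why the field and the ranks are arbitrary.

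We should be clear about what is not proved. We obtain no new case of the motivic form of Deligne's conjecture, and no result on the non-vanishing of twists raised in \cite{GH}. The lower bound is exponentially small in a power of the conductor, and it is not expected to be sharp. These and other limits are discussed in \S\ref{sect:limits}.

\section{Locally symmetric spaces and Hecke operators}

\subsection{Notation and conventions}\label{sect:notation}
We write $\O$ for the integers of $F$, $\A$ for its adeles, $q_v$ for the size of the residue field at $v$, and $\|\cdot\|=|\det|_\A$. \emph{Implied constants, and all objects called fixed, depend only on $F$, $\Pi_\infty$ and $\Pi'_\infty$.} We put
$$\Delta_r=R^{r^2}\log R.$$

Let $G=GL_r$. We fix a height function $\hgt$ on $G(\A)$ as in \cite[I.2.2]{MWbook}. It is submultiplicative up to a constant, and $\hgt(g)=O(\hgt(\gamma g))$ for $g$ in a Siegel set and $\gamma\in G(F)$. Let $A\subset G(F_\infty)$ be the group of positive real scalars, and let $K_\infty$ be the product of $A$ and the identity component of the standard maximal compact subgroup. Let $K(\n)\subset G(\widehat\O)$ be the principal congruence subgroup of level $\n$. We fix $\n_0$ such that $K(\n_0)$ is neat in all the ranks we use. The letter $\n$ denotes a multiple of $\n_0$ with $N\n=O(R)$, so that $[G(\widehat\O):K(\n)]=O(R^{r^2})$.

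\subsection{Rankin--Selberg $L$-functions}\label{sect:RS}
A generic representation of $GL_r(F_v)$ with a vector fixed by $K(\p_v^m)$ has conductor exponent at most $rm$, by the relation between depth and conductor \cite{LR}. By \cite{BH}, a pair of cuspidal representations with $K(\n)$-fixed vectors therefore has Rankin--Selberg conductor $R^{O(1)}$. If both are unitary, the inverse roots of the local factor at $v$ have absolute value less than $q_v$, and the Euler product converges absolutely for ${\rm Re}(s)>1$ \cite{JS,JPSS}.

Suppose that the archimedean components lie in a fixed finite set. The functional equation and the Phragm\'en--Lindel\"of principle then bound the $L$-function by $(R(1+|s|))^{O(1)}$, in any fixed vertical strip and away from its poles. We call this the \emph{convexity bound}. It remains true if the Euler factors at $v\mid\n$ are removed.

\subsection{Cohomology}\label{sect:coh}
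For a standard parabolic subgroup $Q=MU$ of $G$, possibly $G$ itself, put
$$S_Q(\n)=Q(F)\backslash G(\A)/K_\infty K(\n).$$
This is an oriented complete Riemannian manifold. It is a Galois cover of $S_Q(\n_0)$ with group $K(\n_0)/K(\n)$. The space $S_Q(\n_0)$ has the homotopy type of a finite complex, and $S_G(\n_0)$ is the interior of a compact manifold with boundary \cite{BS}.

Let $k\subset\C$ be the Galois closure of $F$, and let $E$ be a fixed irreducible algebraic representation of $R_{F/\Q}G$. It is defined over $k$. A $G(\widehat\O)$-stable adelic lattice gives a local system of $\O_k$-modules on each $S_Q(\n)$. A class is \emph{integral} if it comes from this local system. Each $\sigma\in\Aut(\C)$ transforms a class $y$ with coefficients in $E$ into a class ${}^\sigma y$ with coefficients in ${}^\sigma\!E$. Only finitely many ${}^\sigma\!E$ occur.

We regard differential forms as $(\g,K_\infty)$-cochains. A form $\omega$ is thus a function on $Q(F)\backslash G(\A)$ with values in a fixed finite-dimensional space, on which we fix a norm. It transforms under $A$ by a character determined by $E$.

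\subsection{Hecke operators}\label{sect:hecke}
Let $v\nmid\n$. Since $G(F_v)/G(\O_v)=Q(F_v)/Q(\O_v)$, the double cosets $Q(\O_v)tQ(\O_v)$ act on $S_Q(\n)$ as correspondences. We use the elements $t$ which equal $\diag(\varpi_v,\dots,\varpi_v,1,\dots,1)$ in one factor of $M$ and $1$ in the others. Multiply each of these correspondences by a fixed power of $q_v$, so that it preserves integral classes, and call the result $T_{v,t}$. On left $U(\A)$-invariant functions, $T_{v,t}$ is a positive integer multiple of the spherical Hecke operator of $M$ attached to $t$. This integer depends only on $v$ and $t$, and is $q_v^{O(1)}$.

We use the following known results.

\begin{enumerate}
\item[(F1)] On $S_G(\n)$, the inclusions of automorphic forms into forms of uniform moderate growth, and of the latter into smooth forms, are quasi-isomorphisms \cite{Bor83}, \cite[Thm.\ 18]{Fra}. Rapidly decreasing forms compute cohomology with compact support \cite{Bor81}.

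\item[(F2)] The pullback to $S_Q(\n)$ of a closed automorphic form is cohomologous to its constant term along $Q$. The cohomology of $S_Q$ is parabolically induced from the cohomology of the locally symmetric space of $M$ with coefficients in $H^*(\mathfrak u,E)$, and the cuspidal cohomology of $M$ injects into the latter. See \cite[\S\S1--2]{Sch}, \cite[\S4.2]{HR} and \cite{Bor81}.

\item[(F3)] An isobaric representation is determined by almost all of its Hecke eigenvalues \cite{JS}. Hence an automorphic form on $M(\A)$ in the generalized Hecke eigenspace of a cuspidal representation $\pi$ is a sum of elements of $\pi$, multiplied by polynomials in the functions $\log\|\cdot\|$ on the factors of $M$.
\end{enumerate}

Consider a system of eigenvalues of the $T_{v,t}$ on $H^*(S_Q(\n),{}^\sigma\!E)$ or on $H^*_c(S_G(\n),{}^\sigma\!E)$. By (F1), (F2) and Poincar\'e duality, it is given by an isobaric representation of each factor of $M$. The cuspidal constituents have $K(\n)$-fixed vectors. Their archimedean components lie in a fixed finite set, because their infinitesimal characters do. We call such isobaric representations \emph{of level $\n$}. In particular, every eigenvalue of $T_{v,t}$ has absolute value at most $q_v^{O(1)}$.

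\section{Small classes and small projectors}

\subsection{Integral classes of controlled size}

\begin{lem}\label{lem:small}
There is a fixed compact set $\Omega\subset G(\A)$ with the following properties. Each bound also holds for all $\Aut(\C)$-conjugates of the class in question.
\begin{enumerate}
\item $H^q(S_G(\n),E)$ is spanned by integral classes $y$ represented by closed forms $\tilde y$ of uniform moderate growth with
$$|\tilde y(g)|\leq e^{O(\Delta_r)}\hgt(g)^{O(1)}.$$
\item $H^q_c(S_G(\n),E)$ is spanned by integral classes represented by closed forms $\eta$ supported in $G(F)A\Omega$, with $\sup_\Omega|\eta|\leq e^{O(\Delta_r)}$.
\item $H_q(S_Q(\n),E^\vee)$ is spanned by integral cycles $z$, for the dual lattice, such that $|\<\omega,z\>|\leq e^{O(\Delta_r)}\sup_\Omega|\omega|$ for every form $\omega$ on $S_Q(\n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work at level $\n_0$, with the tensor product $V$ of the integral local system and $\Z[K(\n_0)/K(\n)]$. Take any fixed finite complex computing the homology or cohomology. With coefficients in $V$, its differentials are integer matrices of size $O(R^{r^2})$ with bounded entries, since the monodromy acts on the second factor by permutations. By Cramer's rule, the kernel of such a matrix is spanned over $\Q$ by integer vectors with entries at most $e^{O(\Delta_r)}$. A bound on the integer coordinates applies to all embeddings of $k$ at once.

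For (3), use a fixed finite simplicial complex with a piecewise smooth homotopy equivalence to $S_Q(\n_0)$. Its lifts to $S_Q(\n)$ lie over a fixed compact set, and the assertion follows.

For (1), let $\Gamma\backslash\mathcal D$ be a component of $S_G(\n_0)$, with $\mathcal D=G(F_\infty)^0/K_\infty$. Fix a finite free resolution of $\Z$ over $\Z[\Gamma]$, and a chain equivalence to it from the homogeneous bar resolution. A small cocycle on the former gives a homogeneous cocycle $y(\gamma_0,\dots,\gamma_q)$ whose values on any fixed finite set of tuples are at most $e^{O(\Delta_r)}$.

Choose a fundamental domain for $\Gamma$ inside a finite union of rational translates of Siegel sets. Convolve its characteristic function on the right with a smooth bi-$K_\infty$-invariant function of integral one and compact support modulo $A$. The result $\varphi$ has bounded right derivatives of every order, and its translates $\varphi_\gamma$ satisfy $\sum_\gamma\varphi_\gamma=1$. Its support again lies in finitely many translates of Siegel sets. By the Siegel property, only finitely many $\varphi_\gamma$ are non-zero near the fundamental domain. Put
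\begin{equation}\label{eq:whitney}
\tilde y=\sum_{\gamma_0,\dots,\gamma_q}\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_q}\otimes y(\gamma_0,\dots,\gamma_q).
\end{equation}
Since $\sum\varphi_\gamma=1$ and $\sum d\varphi_\gamma=0$, this is an equivariant chain map from homogeneous cochains to forms on $\mathcal D$. It extends the identity of $V\otimes\C$, so it induces the de Rham isomorphism. On the fundamental domain only a fixed finite set of tuples contributes. Passing to a $(\g,K_\infty)$-cochain multiplies the value at $g$ by $E(g_\infty)^{-1}$, whose norm is $\hgt(g)^{O(1)}$. The same exponent works for all right derivatives. This proves (1).

For (2), triangulate the compactification of $S_G(\n_0)$ so that the boundary is a full subcomplex. Take a smooth partition of unity subordinate to the open stars of the vertices, and apply formula \eqref{eq:whitney}, with vertices in place of group elements, to small relative cocycles. Each non-zero term involves an interior vertex. The resulting form is therefore supported over a fixed compact set.
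\end{proof}

\subsection{Decay of cusp forms}
The rapid decay of cusp forms is standard. We need its dependence on the level.

\begin{lem}\label{lem:decay}
Let $\pi$ be a unitary cuspidal representation of $M(\A)$ with fixed $\pi_\infty$, and let $\mathcal V\subset\pi_\infty$ be a fixed finite sum of isotypic spaces for the maximal compact subgroup. For every $B\geq0$, every $\phi\in\mathcal V\otimes\pi_f^{K(\n)\cap M(\A_f)}$ satisfies
$$|\phi(m)|\leq R^{O_B(1)}\hgt(m)^{-B}\|\phi\|_2$$
on a fixed Siegel set of $M(\A)^1$.
\end{lem}

\begin{proof}
Some fixed function in $C_c^\infty(M(F_\infty))$ acts as the identity on $\mathcal V$. Multiply it by the normalized characteristic function of the level subgroup, and estimate the resulting automorphic kernel trivially. For $X$ in the enveloping algebra this gives
$$|X\phi(m)|\leq C_X\,R^{O(1)}\hgt(m)^{C_0}\|\phi\|_2,$$
with $C_0$ independent of $X$.

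A point of the Siegel set is of the form $m=ax$. Here $x$ lies in a fixed compact set, and $a$ is a positive real diagonal matrix on which all simple roots are bounded below. Let $\alpha$ be the simple root with $\alpha(a)$ largest. If $M$ has no roots there is nothing more to prove. The unipotent radical $U_\alpha$ of the corresponding maximal parabolic subgroup of $M$ is abelian. By strong approximation, $u\mapsto\phi(um)$ is a function on a real torus, whose lattice is a fixed lattice dilated by an integer of size $O(R)$. It has mean zero. Hence it is bounded by $O_j(R^j)$ times the supremum of its derivatives of order $j$.

Moving a derivative across $a$ gains a factor $O(\alpha(a)^{-1})$. Also, $u$ may be taken in a fixed compact set modulo $U_\alpha(F)$. Thus
$$|\phi(m)|\leq R^{O_j(1)}\alpha(a)^{-j}\hgt(m)^{C_0}\|\phi\|_2.$$
Since $\hgt(m)=O(\alpha(a)^{O(1)})$, it suffices to take $j$ large.
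\end{proof}

\subsection{Isolating a cuspidal representation}
The next lemma follows the proof of effective multiplicity one in \cite{Bru}.

\begin{lem}\label{lem:separate}
Let $\pi\not\cong\Sigma$ be isobaric representations of $GL_m(\A)$ of level $\n$, with $\pi$ cuspidal. Then $\pi_v\not\cong\Sigma_v$ for some $v\nmid\n$ with $q_v\leq R^{O(1)}$.
\end{lem}

\begin{proof}
Twist both so that $\pi$ is unitary. If $\Sigma=\pi\|\cdot\|^t$, then $t$ is real, since the infinitesimal characters are real, and $t\neq0$. Any $v\nmid\n$ will then do.

Otherwise $L(s,\Sigma\times\pi^\vee)$ is entire. Remove the Euler factors at $v\mid\n$, and let $e_1(\mathfrak m)$ and $e_2(\mathfrak m)$ be the Dirichlet coefficients of $L(s,\pi\times\pi^\vee)$ and $L(s,\Sigma\times\pi^\vee)$. Fix a smooth $w\geq0$ supported in $[\frac12,2]$ with $w(1)=1$. Mellin inversion and the convexity bound on ${\rm Re}(s)=-1$ give
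$$\Bigl|\sum_{\mathfrak m}e_2(\mathfrak m)w(N\mathfrak m/X)\Bigr|\leq R^{C_1}X^{-1}.$$
By Cauchy's identity, $e_1(\p_v^j)=\sum_{|\lambda|=j}|s_\lambda|^2$, with the Schur polynomials evaluated at the Satake parameter of $\pi_v$. Hence $e_1\geq0$. Taking $\lambda$ to be a power of the determinant shows that $e_1(\mathfrak m^m)\geq1$ for $\mathfrak m$ prime to $\n$.

Choose a rational prime $p$ of size $R^{O(1)}$ exceeding both $N\n$ and $R^{C_1}$, and put $X=N(p\O)^m$. The weighted sum of $e_1$ is at least $1$, and that of $e_2$ has absolute value less than $1$. So the Satake parameters differ at some $v\nmid\n$ with $q_v\leq2X$.
\end{proof}

\begin{prop}\label{prop:projector}
Let $V$ be $H^q(S_Q(\n),E)$, or let $Q=G$ and $V=H^q_c(S_G(\n),E)$. Let $\pi$ be a cuspidal representation of $M(\A)$ whose eigensystem occurs in $V$, and let $k(\pi)$ be generated over $k$ by its eigenvalues. There is a polynomial $\bT$ in the $T_{v,t}$, with coefficients in the ring of integers of $k(\pi)$, such that:
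\begin{enumerate}
\item $\bT$ kills every generalized eigenspace of $V$ other than that of $\pi$. It acts on eigenvectors for $\pi$ by a scalar $\kappa$ with $0<|\kappa|\leq e^{O(\Delta_r)}$.
\item For $\sigma\in\Aut(\C)$ and any form $\omega$, we have
$$({}^\sigma\bT\omega)(g)=\sum_i c_i\,\omega(gx_i),$$
where $x_i\in G(\A_f)$ may depend on $g$, and both $\hgt(x_i)$ and $\sum|c_i|$ are at most $e^{O(\Delta_r)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=\dim V=O(R^{r^2})$. By Lem.\ \ref{lem:separate}, the operators $T_{v,t}$ with $q_v\leq R^{O(1)}$ separate $\pi$ from each of the other eigensystems, of which there are fewer than $e$. A grid $\{0,\dots,e\}^l$ is not covered by $e$ hyperplanes. So some combination $T$ of these operators, with coefficients in $\{0,\dots,e\}$, has an eigenvalue $\lambda$ at $\pi$ which it has at no other eigensystem.

The characteristic polynomial $\chi$ of $T$ lies in $\O_k[X]$. By \S\ref{sect:hecke}, the roots of $\chi$ and of its conjugates have absolute value at most $R^{O(1)}$. Write $\chi=(X-\lambda)^m\chi_1$ with $\chi_1(\lambda)\neq0$, and put $\bT=\chi_1(T)$ and $\kappa=\chi_1(\lambda)$. This gives (1).

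Each ${}^\sigma\bT$ is a product of at most $e$ factors $T-\mu$ with $|\mu|\leq R^{O(1)}$. Each factor has the shape described in (2), with bounds $R^{O(1)}$. This gives (2).
\end{proof}

We shall use Liouville's inequality in the following form. If $\alpha\neq0$ is an algebraic integer of degree at most $e$, and all its conjugates have absolute value at most $B\geq1$, then $|\alpha|\geq B^{-e}$.

\section{Whittaker periods of small height}\label{sect:whittaker}

In this section we assume (B) and put $G=GL_n$, $G'=GL_{n-1}$. Choose $a$ such that $\Pi_1=\Pi\|\cdot\|^a$ is regular algebraic. Since the center is critical, $\Pi'_1=\Pi'\|\cdot\|^{-a}$ is regular algebraic as well. The twist changes neither $L$ nor $L^\natural$. Let $E$ and $E'$ be the coefficient modules. By (B) and the branching law, there is a non-zero $G'$-invariant pairing $\mathcal T:E\otimes E'\to\C$. We take it to be defined over $k$ and integral on the chosen lattices.

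\subsection{The modular symbol}\label{sect:symbol}
Let $F$ have $r_1$ real and $r_2$ complex places, and put $b_r=r_1\lfloor r^2/4\rfloor+r_2r(r-1)/2$. For a multiple $\mathfrak m$ of $\n_0$, let $\widetilde S(\mathfrak m)$ be defined like $S_{G'}(\mathfrak m)$, but without dividing by the positive scalars. It has dimension $b_n+b_{n-1}$. The map $\jmath(h)=\diag(h,1)$ from $\widetilde S(\mathfrak m)$ to $S_G(\mathfrak m)$ is proper, so we have a pairing
$$\mathcal B(\omega,\omega')=\int_{\widetilde S(\mathfrak m)}\mathcal T(\jmath^*\omega\wedge\omega')$$
on $H_c^{b_n}(S_G(\mathfrak m),E)\times H^{b_{n-1}}(S_{G'}(\mathfrak m),E')$. It takes values in $\O_k$ on integral classes.

We recall its relation with zeta integrals from \cite[\S3]{GH} and \cite[\S2.5]{Rag}. The non-zero eigenspaces of $\pi_0(G(F_\infty))$ on $H^{b_n}(\g,K_\infty;\Pi_{1,\infty}\otimes E)$ are lines. A generator of one of them attaches a closed cuspidal form $\omega_W$ to each $W$ in the Whittaker model of $\Pi_{1,f}$. The same applies to $\Pi'_1$. By Sun's theorem \cite{Sun}, we can fix eigencharacters $\epsilon,\epsilon'$ and generators such that
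\begin{equation}\label{eq:symbol}
\mathcal B(\omega_W,\omega_{W'})=c_\infty\,[G'(\widehat\O):K'(\mathfrak m)]\,Z(\tfrac12,W,W'),\qquad c_\infty\neq0.
\end{equation}
Here $Z(s,W,W')$ is the continuation of the finite part of the Rankin--Selberg integral, with volume one given to the groups of integral points. The constant $c_\infty$ is fixed.

We take the finite Whittaker models with respect to a character $\psi$ of $\A_f$ of conductor $\widehat\O$ and its inverse. They are obtained from the models for a global character by left translation by $\jmath(t)$ and $t$, for a fixed diagonal matrix $t\in G'(\A_f)$. This only changes $c_\infty$.

\subsection{The choice of the periods}
Let $W_0$ and $W'_0$ be the essential vectors, normalized to be $1$ at the identity. The vector $W_0$ spans the line fixed by the group $K_1(\cc)$ of matrices in $G(\widehat\O)$ with last row congruent to $(0,\dots,0,1)$ modulo $\cc$. Modulo $\overline\Q^\times$, the Whittaker period $p(\Pi)$ of \cite{RS,GH} is characterized by the condition that the class of $\omega_{W_0}/p(\Pi)$ be defined over $\overline\Q$.

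\begin{prop}\label{prop:period}
One can choose $p(\Pi)$ with $|p(\Pi)|\geq e^{-O(\Delta_n)}$ such that the class
$$\theta=[\omega_{W_0}]/p(\Pi)\in H_c^{b_n}(S_G(\n_0\cc),E)$$
has the following properties.
\begin{enumerate}
\item It is a combination of integral classes with coefficients in the ring of integers of $k\Q(\Pi)$.
\item Each ${}^\sigma\theta$ is represented by a closed form which is bounded by $e^{O(\Delta_n)}\hgt(g)^{O(1)}$ and is supported in $G(F)A\{g:\hgt(g)\leq e^{O(\Delta_n)}\}$.
\end{enumerate}
The same holds for $\Pi'$, with a period $p(\Pi')$ and a class $\theta'$.
\end{prop}

\begin{proof}
Put $\n=\n_0\cc$. For a compactly supported closed form $\eta$, let $\eta^\Pi$ be its orthogonal projection to the forms with coefficients in $\Pi_1$. Inner products are taken after twisting by $\|\cdot\|^{-a}$. The form $\eta^\Pi$ is closed and rapidly decreasing. The difference $\eta-\eta^\Pi$ pairs to zero with all forms having coefficients in $\Pi_1^\vee$. By (F1), (F3) and Poincar\'e duality, $[\eta^\Pi]$ is therefore the component of $[\eta]$ in the generalized eigenspace of $\Pi_1$. With the operator of Prop.\ \ref{prop:projector} we get
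$$\bT[\eta]=\kappa[\eta^\Pi].$$

Take the forms of Lem.\ \ref{lem:small}(2). Sum their translates under $K_1(\cc)/K(\n)$, and sum their translates under $\pi_0(G(F_\infty))$ with the signs $\epsilon$. This preserves integrality and the bounds. The resulting classes span a space containing $[\omega_{W_0}]\neq0$. So one of these forms $\eta$ has $[\eta^\Pi]\neq0$.

The differential of the $(\g,K_\infty)$-complex of $\Pi_1\otimes E$ is zero \cite[II.3.1]{BW}. Hence $\eta^\Pi=w\,\omega_{W_0}$ for some $w\neq0$. Up to a fixed non-zero factor, $w$ is a Whittaker coefficient, at a fixed point, of one coordinate of $\eta^\Pi$. By Lem.\ \ref{lem:decay},
$$|w|\leq R^{O(1)}\|\eta^\Pi\|_2\leq R^{O(1)}\|\eta\|_2\leq e^{O(\Delta_n)}.$$
Put $p(\Pi)=(\kappa w)^{-1}$. Then $\theta=\bT[\eta]$, and the remaining assertions follow from Prop.\ \ref{prop:projector}.
\end{proof}

\subsection{A test vector of small level}
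We use a unipotent average of the essential vector, as in \cite{BKL}. For a column vector $u\in\A_f^{n-1}$, put $\nu(u)=\left(\begin{smallmatrix}1_{n-1}&u\\0&1\end{smallmatrix}\right)$. Define
$$W_1(g)=\sum_u\psi(-u_{n-1})\,W_0(g\nu(u)),$$
where $u$ runs over representatives of $(\cc'^{-1}\widehat\O/\widehat\O)^{n-1}$.

\begin{lem}\label{lem:test}
We have
$$Z(s,W_1,W'_0)=\frac{N(\cc')^{n-1}}{[G'(\widehat\O):K'_1(\cc')]}\,L^\natural(s,\Pi\times\Pi').$$
\end{lem}

\begin{proof}
We compute at a place $v$. By \cite{Mat,Miy}, the essential vector of a generic representation of $GL_r(F_v)$ takes the value $\delta_B^{1/2}s_\lambda$ at $\diag(\varpi^\lambda,1)$ if $\lambda_1\geq\dots\geq\lambda_{r-1}\geq0$, and the value zero otherwise. Here $s_\lambda$ is evaluated at the inverse roots of the standard local factor, completed by zeros.

If $v\nmid\cc'$, this formula, the Casselman--Shalika formula and Cauchy's identity give the local factor of $L^\natural$.

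Suppose that $\p_v^m$ exactly divides $\cc'$, with $m\geq1$. If $W_0(\jmath(h))\neq0$, then the last row of $h$ is integral. The sum over $u$ multiplies $W_0(\jmath(h))$ by $q_v^{m(n-1)}$ if this row is congruent to $(0,\dots,0,1)$ modulo $\p_v^m$, and by zero otherwise. For $h=\varpi^\lambda x$ with $x\in G'(\O_v)$, the congruence says that $\lambda_{n-1}=0$ and $x\in K'_1(\p_v^m)$. Up to the stated constant, the integral is therefore
$$\sum_{\lambda_1\geq\dots\geq\lambda_{n-1}=0}s_\lambda(\alpha_v)s_\lambda(\beta_v)q_v^{-|\lambda|s}.$$
Since $\Pi'_v$ is ramified, at most $n-2$ of the $\beta_{v,j}$ are non-zero. The condition $\lambda_{n-1}=0$ is thus automatic, and Cauchy's identity applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periods}}
Assertion (1) is contained in Prop.\ \ref{prop:period}. For (2), put $\mathfrak m=(\n_0\cc\cc')^3$ and
$$\theta_1=N(\cc')^{C_2}\sum_u\psi(-u_{n-1})\,\nu(u)\theta .$$
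Here $C_2$ is a fixed integer, chosen so that the operators $N(\cc')^{C_2}\nu(u)$ preserve integrality. The class $\theta_1$ has level $\mathfrak m$. The numbers $\psi(-u_{n-1})$ are roots of unity of order dividing $N\cc'$. Hence $\alpha=\mathcal B(\theta_1,\theta')$ is an algebraic integer of degree $O(dR)$. By \eqref{eq:symbol} and Lem.\ \ref{lem:test},
\begin{equation}\label{eq:alphaB}
\alpha=l\cdot c_\infty\,\frac{L^\natural(\frac12,\Pi\times\Pi')}{p(\Pi)p(\Pi')}
\end{equation}
for a positive integer $l\leq R^{O(1)}$.

It remains to show that $|\sigma(\alpha)|\leq e^{O(\Delta_n)}$ for every $\sigma$. The number $\sigma(\alpha)$ is the pairing of ${}^\sigma\theta_1$ and ${}^\sigma\theta'$, formed with ${}^\sigma\mathcal T$. Both classes have representatives as in Prop.\ \ref{prop:period}(2). A point in the support of the integrand can be written as $th$, with $t$ a positive scalar, $\|h\|=1$ and $\hgt(h)\leq e^{O(\Delta_n)}$. The support condition for ${}^\sigma\theta_1$ then gives
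$$t^{-(n-1)/n}\diag(t,\dots,t,1)\in G(F)\{g:\hgt(g)\leq e^{O(\Delta_n)}\}.$$
The matrix on the left, or a conjugate of it by a permutation, lies in a fixed Siegel set. By \S\ref{sect:notation}, $|\log t|=O(\Delta_n)$. So the integrand is at most $e^{O(\Delta_n)}$, on a set of volume at most $R^{O(1)}$. This is the required bound. \qed

\section{Eisenstein classes and the central value}

In this section we assume (A). We put $r=n+n'$, $G=GL_r$, $\n=\n_0\cc\cc'$ and $K=K(\n)$. We abbreviate $L(s)=L(s,\Pi\times\Pi')$.

\subsection{Induced representations}
Let $P$ and $Q$ be the standard parabolic subgroups of types $(n,n')$ and $(n',n)$. They coincide if $n=n'$. Choose $a\in\frac12\Z$ such that the numbers
$$a_{\iota,i}+a+\tfrac12,\qquad -b_{\iota,j}+a$$
all lie in $\frac{r-1}2+\Z$. This is possible because the center is critical. By (A), for each $\iota$ these $r$ numbers are distinct. They therefore form the infinitesimal character of $E^\vee$, for an algebraic representation $E$. On the Levi factors of $P$ and $Q$ put
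$$\tau=\Pi\|\cdot\|^{a+\frac12}\otimes\Pi'^\vee\|\cdot\|^{a},\qquad
\tau'=\Pi'^\vee\|\cdot\|^{a}\otimes\Pi\|\cdot\|^{a+\frac12}.$$
Write $I_P$ and $I_Q$ for normalized induction, realized in automorphic functions. Induced representations carry the $L^2$-norms of their compact models. Consider the two standard intertwining operators
$$\mathcal M:I_P(\tau)\to I_Q(\tau'),\qquad \mathcal M^\vee:I_Q(\tau'^\vee)\to I_P(\tau^\vee).$$
In both sources the first exponent exceeds the second by $\frac12$.

\begin{lem}\label{lem:intertwine}
Both operators, and the Eisenstein series attached to their sources, are holomorphic at this point. Each operator is a product $\varrho\cdot\mathcal N_\infty\otimes\mathcal N_f$, where:
\begin{enumerate}
\item $\varrho$ is a scalar with $|\varrho|\leq R^{O(1)}|L(\frac12)|$, and $\varrho\neq0$ if $L(\frac12)\neq0$;
\item $\mathcal N_\infty$ is a fixed isomorphism;
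\item on $K$-fixed vectors, $\mathcal N_f$ is non-zero and has norm at most $R^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace the difference of the exponents by a variable $s$, and let $\Lambda$ be the completed $L$-function. For both operators the normalizing factor is
$$\varrho(s)=\frac{\Lambda(s)}{\varepsilon(s)\Lambda(1+s)}.$$
For generic unitary data the normalized local operators $\mathcal N_v(s)$ are holomorphic and non-zero on ${\rm Re}(s)\geq0$, and unitary on ${\rm Re}(s)=0$. For tempered data they are invertible on $|{\rm Re}(s)|<1$. For these facts see \cite[I.1, I.6.3, I.10]{MW}. This gives (2) and the holomorphy of the operators. An Eisenstein series with cuspidal data is holomorphic wherever its constant terms are \cite[I.4.10]{MWbook}.

For (1), we have $|\varepsilon(\frac12)|=1$, and the archimedean factors are fixed, finite and non-zero. So it suffices to show that $|L(\frac32)|\geq R^{-O(1)}$. Let $S$ be the set of places dividing $\n$. Each factor at $v\in S$ has absolute value at least $2^{-nn'}$. Applying $2|xy|\leq|x|^2+|y|^2$ to the logarithm of the remaining Euler product gives
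$$2\,|\log L^S(\tfrac32)|\leq\log L^S(\tfrac32,\Pi\times\Pi^\vee)+\log L^S(\tfrac32,\Pi'\times\Pi'^\vee).$$
The right-hand side is $O(\log R)$ by the convexity bound.

For (3), $\mathcal N_v$ takes the spherical vector to the spherical vector if $v\notin S$. Let $v\in S$. The local induced representation lies in one Bernstein component and has non-zero $K_v$-fixed vectors. Since $K_v$ is a principal congruence subgroup, every non-zero subquotient has such vectors \cite[3.9]{Ber}. This applies to the image of $\mathcal N_v(\frac12)$, so $\mathcal N_f$ is non-zero on $K$-fixed vectors.

To bound it, consider $\bigotimes_{v\in S}\mathcal N_v(s)$ on these vectors. It is holomorphic and bounded on a strip $0\leq{\rm Re}(s)\leq s_0$, because each factor is periodic. It has norm $1$ on the left edge. Fix $s_0$ large. On the right edge the intertwining integrals converge absolutely. Comparison with the integral for the trivial representation bounds each of them by $O(1)$ in the supremum norm of the compact model. The inverse local normalizing factors have product at most $R^{O(1)}$ there. Finally, on $K$-fixed vectors the supremum norm and the $L^2$-norm differ by a factor at most $R^{O(1)}$. The three lines theorem gives (3).
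\end{proof}

\subsection{Relative Lie algebra cohomology}
Let $H$ be the function $\log\delta_Q$, extended to $G(\A)$ by the Iwasawa decomposition. Put $J=I_Q(\tau')$, and let $J[H]$ be the space of polynomials in $H$ with coefficients in $J$. As a $(\g,K_\infty)$-module, $J[H]=J_\infty[H]\otimes J_f$. For a module $X$ we write $\mathcal H^q(X)=H^q(\g,K_\infty;X\otimes E)$.

\begin{lem}\label{lem:arch}
There is a degree $q$ with $\mathcal H^q(J_\infty[H])\neq0$. This space has a basis represented by cocycles $\zeta_1,\dots,\zeta_m$ with coefficients in $J_\infty\otimes E$. There are cocycles $\zeta_1^\vee,\dots,\zeta_m^\vee$ with coefficients in $J_\infty^\vee\otimes E^\vee$ such that the Poincar\'e pairing of $dH\wedge\zeta_i$ with $\zeta_j^\vee$ is $\delta_{ij}$.
\end{lem}

\begin{proof}
We first check that $\mathcal H^*(J_\infty)\neq0$. The representation $\tau'\delta_Q^{1/2}$ of $M(\A)$ is regular algebraic. By Kostant's theorem, its coefficient module occurs in $H^*(\mathfrak u,E)$. Its relative Lie algebra cohomology for the connected maximal compact subgroup of $M(F_\infty)$ is non-zero \cite[3.14]{Clo}. By Shapiro's lemma \cite[III.3.3]{BW}, we only need invariants there under the components of $K_\infty\cap M(F_\infty)$.

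These components come from the real places. If there is one, then $n$ or $n'$ is even, since otherwise $0$ would be an exponent of both $\Pi$ and $\Pi'$. The cohomology of the factor of even rank contains both signs at each real place. So the invariants are non-zero.

Let $\partial=d/dH$. We have an exact sequence of $(\g,K_\infty)$-modules
$$0\to J_\infty\to J_\infty[H]\xrightarrow{\ \partial\ }J_\infty[H]\to0.$$
An element $z$ of the center of the enveloping algebra acts on $J_\infty[H]$ by the Taylor expansion in $\partial$ of its Harish-Chandra polynomial. The expansion is taken at the infinitesimal character $\chi$ of $E^\vee$. Since $\chi$ is regular, we can choose $z$ for which the linear term is non-zero. Then $z-\chi(z)$ is $\partial$ times an automorphism, because $\partial$ is locally nilpotent. By Wigner's lemma \cite[I.4.1]{BW}, $z-\chi(z)$ acts by zero on cohomology. Hence so does $\partial$, and we obtain exact sequences
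$$0\to\mathcal H^{q-1}(J_\infty[H])\to\mathcal H^q(J_\infty)\to\mathcal H^q(J_\infty[H])\to0.$$
This proves the first two assertions. The connecting map sends $\zeta_i$ to $d(H\zeta_i)=dH\wedge\zeta_i$. These classes are thus linearly independent in $\mathcal H^{q+1}(J_\infty)$, and Poincar\'e duality supplies the $\zeta_j^\vee$.
\end{proof}

We fix $q$ and these cocycles. By (F2) and Shapiro's lemma, the natural map
$$\mathcal H^q(J[H])^K\longrightarrow H^q(S_Q(\n),E)$$
is injective, and we regard it as an inclusion. By Lem.\ \ref{lem:arch}, its image consists of eigenvectors for the eigensystem of $\tau'\delta_Q^{1/2}$. The image is non-zero, since $J_f^K\neq0$. Let $\bT$ and $\kappa$ be attached to this eigensystem by Prop.\ \ref{prop:projector}.

\subsection{One component of the constant term}
Let $y\in H^q(S_G(\n),E)$. By (F1), it is represented by a closed automorphic form $Y$. Decompose the constant term $Y_Q$ into generalized eigenforms for the $T_{v,t}$. By (F3), the component belonging to $\tau'\delta_Q^{1/2}$ has coefficients in $J[H]$. Its class depends only on $y$, and can be written uniquely as
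\begin{equation}\label{eq:cy}
c(y)=\sum_{i=1}^m[\zeta_i\otimes f_i(y)],\qquad f_i(y)\in J_f^K .
\end{equation}
Let $\res$ denote pullback to $S_Q(\n)$. By (F2) and Prop.\ \ref{prop:projector},
\begin{equation}\label{eq:Tres}
\bT\res(y)=\kappa\,c(y).
\end{equation}

\begin{lem}\label{lem:nonzero}
If $L(\frac12)\neq0$, then the map $c$ is non-zero.
\end{lem}

\begin{proof}
Apply Lem.\ \ref{lem:intertwine} to $\mathcal M$, and choose a $K$-fixed vector $f\in I_P(\tau)_f$ with $\mathcal N_ff\neq0$. The form $Y=\Eis(\mathcal N_\infty^{-1}\zeta_1\otimes f)$ is closed. Its constant term along $Q$ is $\varrho\,\zeta_1\otimes\mathcal N_ff$, plus the inducing section itself if $P=Q$. The latter term has a different eigensystem, because $\tau\not\cong\tau'$. Thus $f_1([Y])=\varrho\,\mathcal N_ff\neq0$.
\end{proof}

\subsection{An application of Stokes' theorem}

\begin{prop}\label{prop:stokes}
Let $y$ be one of the classes of Lem.\ \ref{lem:small}(1). Then, for all $i$,
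$$\|f_i(y)\|\leq e^{O(\Delta_r)}\,|L(\tfrac12)|.$$
\end{prop}

\begin{proof}
Let $f^\vee\in(J_f^\vee)^K$, and put $\xi=\zeta_i^\vee\otimes f^\vee$. This is a closed form on $S_Q(\n)$ with coefficients in $I_Q(\tau'^\vee)\otimes E^\vee$. We normalize integrals by dividing them by $[K(\n_0):K]$.

\emph{Step 1: An integral formula for $f_i(y)$.}
Let $h$ be a smooth function of $H$ which is $0$ near $-\infty$ and $1$ near $+\infty$. For a closed $q$-form $\omega$ of uniform moderate growth on $S_Q(\n)$, put
$$\{\omega,\xi\}=\int_{S_Q(\n)}dh\wedge\omega\wedge\xi .$$
The integral converges absolutely, since $H$ is bounded on the support of $dh$ and $\xi$ is cuspidal on $M$. Stokes' theorem holds on a complete manifold for integrable forms with integrable differential \cite{Gaf}. It shows that $\{\omega,\xi\}$ is independent of $h$. It also shows that $\{\omega,\xi\}$ vanishes if $\omega$ is the differential of a form of uniform moderate growth. By (F1), and by integrating along $U$,
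$$\{\tilde y,\xi\}=\{Y,\xi\}=\{Y_Q,\xi\}.$$

A Hecke operator of $M$ can be moved from a $U(\A)$-invariant form $\omega$ to $\xi$, at the cost of translating $h$. As the integral does not depend on $h$, the functional $\{\,\cdot\,,\xi\}$ is an eigenfunctional with the eigensystem of $\tau'\delta_Q^{1/2}$. It therefore kills all the other components of $Y_Q$. We can now insert \eqref{eq:cy}. The Iwasawa decomposition and Lem.\ \ref{lem:arch} give
\begin{equation}\label{eq:step1}
\{\tilde y,\xi\}=c_1\<f_i(y),f^\vee\>,
\end{equation}
where $c_1\neq0$ is a fixed constant coming from the measures.

\emph{Step 2: Passage from $Q$ to $P$.}
The form $\Eis(\xi)$ is closed. Its only non-zero proper constant terms are $\xi$ along $Q$ and $\mathcal M^\vee\xi$ along $P$, or their sum if $P=Q$. Apply Arthur's truncation operator, and average the truncation parameter against a smooth probability density on a fixed segment of a sufficiently regular ray. The result is the smooth form
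$$\beta(g)=\Eis(\xi)(g)-\sum_{\gamma\in Q(F)\backslash G(F)}(h\xi)(\gamma g)-\sum_{\gamma\in P(F)\backslash G(F)}(h_P\mathcal M^\vee\xi)(\gamma g).$$
Here $h$ is a fixed function as in Step 1, $h_P$ is a similar function for $P$, and the sums are locally finite. The form $\beta$ is rapidly decreasing \cite[Lem.\ 1.4]{Art}. We need no uniformity in this last statement.

The forms $\Eis(\xi)$, $\xi$ and $\mathcal M^\vee\xi$ are closed. So $d\beta$ is minus the sum of the two series obtained by replacing $h$ and $h_P$ with their differentials. Both series are absolutely integrable against $\tilde y$, as one sees by unfolding. Stokes' theorem for $\tilde y\wedge\beta$ gives
\begin{equation}\label{eq:step2}
\{\tilde y,\xi\}=-\int_{S_P(\n)}dh_P\wedge\tilde y\wedge\mathcal M^\vee\xi .
\end{equation}

\emph{Step 3: The estimate.}
By Lem.\ \ref{lem:intertwine}, $\mathcal M^\vee\xi$ is the product of the fixed cocycle $\mathcal N_\infty\zeta_i^\vee$ and a $K$-fixed vector of norm at most $R^{O(1)}|L(\frac12)|\,\|f^\vee\|$. The support of $dh_P$ is covered by points $umx$, where $u$ lies in a fixed compact part of the unipotent radical, $x$ lies in the maximal compact subgroup, and $m$ lies in a Siegel set of the Levi factor with bounded central component. At such a point, Lem.\ \ref{lem:decay} gives
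$$|\mathcal M^\vee\xi(umx)|\leq R^{O_B(1)}\,|L(\tfrac12)|\,\|f^\vee\|\,\hgt(m)^{-B},$$
while $|\tilde y(umx)|\leq e^{O(\Delta_r)}\hgt(m)^{O(1)}$. Take $B$ fixed and large. Then the right-hand side of \eqref{eq:step2} has absolute value at most $e^{O(\Delta_r)}|L(\frac12)|\,\|f^\vee\|$. Since $f^\vee$ is arbitrary, the proposition follows from \eqref{eq:step1}.
\end{proof}

\section{The main results}

\subsection{Proof of Theorem \ref{thm:gap}}
Suppose that $L(\frac12,\Pi\times\Pi')\neq0$.

\emph{Case} (A). By Lem.\ \ref{lem:nonzero} and \eqref{eq:Tres}, the map $\bT\circ\res$ is non-zero. So there are an integral class $y$ as in Lem.\ \ref{lem:small}(1) and an integral cycle $z$ as in Lem.\ \ref{lem:small}(3) with
$$\alpha:=\<\bT\res(y),z\>\neq0 .$$
This is an algebraic integer in $k\Q(\Pi)\Q(\Pi')$, hence of degree $O(d)$. Its conjugates are the numbers $\<{}^\sigma\bT\res({}^\sigma y),{}^\sigma z\>$. By Lem.\ \ref{lem:small} and Prop.\ \ref{prop:projector}(2), they have absolute value at most $e^{O(\Delta_r)}$. Liouville's inequality gives
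$$|\alpha|\geq e^{-O(d\Delta_r)}.$$

On the other hand, $\alpha=\kappa\sum_i\<\zeta_i\otimes f_i(y),z\>$. By Lem.\ \ref{lem:decay}, the form $\zeta_i\otimes f_i(y)$ is bounded by $R^{O(1)}\|f_i(y)\|$ on $\Omega$. Prop.\ \ref{prop:stokes} now yields
$$|\alpha|\leq e^{O(\Delta_r)}\,|L(\tfrac12,\Pi\times\Pi')|.$$
Since $r=n+n'$, the two inequalities give the bound of the theorem.

\emph{Case} (B). By Lem.\ \ref{lem:test} and \cite{JPSS}, the quotient $D_v=L_v^\natural/L_v$ is a polynomial in $q_v^{-s}$ with constant term $1$. It divides $L_v^{-1}$, and it equals $1$ for $v\nmid\cc'$. By our local assumption, it is non-zero at $s=\frac12$. By \S\ref{sect:RS}, its absolute value there is at most $(1+q_v^{1/2})^{nn'}$. Therefore
$$0<|L^\natural(\tfrac12,\Pi\times\Pi')|\leq R^{O(1)}|L(\tfrac12,\Pi\times\Pi')|.$$
In particular, the algebraic integer $\alpha$ in \eqref{eq:alphaB} is non-zero, and so $|\alpha|\geq e^{-O(dR\Delta_n)}$. Together with the lower bounds for the periods, this gives
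$$|L(\tfrac12,\Pi\times\Pi')|\geq e^{-O(dR\Delta_n)}.$$
This is the bound of the theorem, because $n^2+1\leq(2n-1)^2$.

Finally, the conjugates under $\Aut(\C/k)$ of a regular algebraic twist of $\Pi$ all occur in a cohomology space of dimension $O(R^{n^2})$. So $[\Q(\Pi):\Q]=O(R^{n^2})$, and likewise for $\Pi'$. Hence $d\log R=O(R^{(n+n')^2})$, which proves the last assertion. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Cor.\ \ref{cor:test}]
The $L$-function is entire, since no $a_{\iota,i}+b_{\iota,j}$ is zero. By the convexity bound and Cauchy's formula, its derivative is at most $R^{O(1)}$ on $|s-\frac12|\leq1$. Assertion (1) follows from this and Thm.\ \ref{thm:gap}.

For (2), write $L(s,\Pi\times\Pi')=\sum_{j\geq1}\lambda(j)j^{-s}$. Let $\varepsilon$ be the root number and $\mathcal C\leq R^{O(1)}$ the absolute conductor. The functional equation gives
$$L(\tfrac12,\Pi\times\Pi')=\sum_{j\geq1}\frac{\lambda(j)+\varepsilon\overline{\lambda(j)}}{\sqrt j}\,V\Bigl(\frac j{\sqrt{\mathcal C}}\Bigr),$$
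where
$$V(x)=\frac1{2\pi i}\int_{(2)}\frac{L_\infty(\frac12+u)}{L_\infty(\frac12)}\,x^{-u}\,\frac{du}u .$$
We have $|\lambda(j)|\leq j^{O(1)}$. Moving the contour to the right and using Stirling's formula gives $V(x)=O(\exp(-x^\delta))$ for $x\geq1$, with a fixed $\delta>0$. So for $C'$ large, both the tail $j>R^{C'}$ and the error $\exp(-R^{C'})$ are less than a fifth of the gap $\exp(-CR^{2(n+n')^2})$. The central value is then zero if and only if the computed sum has absolute value less than half of the gap.
\end{proof}

\begin{proof}[Proof of Cor.\ \ref{cor:sym}]
By Newton and Thorne \cite{NT}, the symmetric powers are cuspidal and cohomological, and they are compatible with the local Langlands correspondence. They are therefore tempered, with conductors bounded by a power of the original conductor. In (1) the exponents are odd multiples of $\frac{k-1}2\geq\frac32$, so (A) holds with $\Pi'$ the trivial character. In (2) the exponents are $\frac m2,\dots,-\frac m2$ and $\frac{m-1}2,\dots,-\frac{m-1}2$, so (B) holds. In each case only finitely many archimedean components occur, and Thm.\ \ref{thm:gap} applies.
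\end{proof}

\subsection{Generalizations and limits of the method}\label{sect:limits}
Hypotheses \ref{hyp} do not cover every pair whose center is critical. If some $a_{\iota,i}+b_{\iota,j}$ equals $\pm\frac12$, the induced representation $I_P(\tau)$ has singular infinitesimal character and contributes no cohomology. If moreover the weights do not interlace, the modular symbol of \S\ref{sect:whittaker} is not available either. For this reason the individual odd symmetric powers of an elliptic curve are missing from Cor.\ \ref{cor:sym}.

The factor $e^{O(\Delta_r)}$ has two sources: Cramer's rule in Lem.\ \ref{lem:small}, and the degree of the projector in Prop.\ \ref{prop:projector}. The estimates for cusp forms and intertwining operators lose only powers of $R$. One may ask whether, for bounded $d$, a non-zero central value is at least $R^{-O(1)}$. Already for elliptic curves over $\Q$, the corresponding polynomial bound for the periods is closely tied to Szpiro's conjecture; see \cite{MP,BSV}.

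We have not computed the constant $C$, and our estimates are not uniform in the weights. Lastly, the method concerns only the value at the center. When this value is zero, it gives no lower bound for the first non-zero derivative.

\end{document}
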